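\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\title{$\delta$-Sequences of Polynomial Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $\delta$-sequence comes from a plane curve with only one place at infinity. Abhyankar's problem asks which ones come from curves parametrized by polynomials. We attach to a $\delta$-sequence $\Delta=\{\delta_i\}_{i=0}^g$ an explicit rational number $s(\Delta)$. We prove that, over $\C$, the sequence comes from a polynomial curve if $s(\Delta)>\delta_1(\delta_1-2)/2$, and that it does not if $s(\Delta)<-\delta_1(\delta_1-2)/2$. For each value of the smaller degree $\delta_1$ and each length, this solves the problem outside a set of density zero. The answer differs from the one predicted by counting parameters, because it depends on how polynomials of degree $\delta_1$ decompose. We also give infinitely many semigroups at infinity that belong to no polynomial curve.
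\end{abstract}

\maketitle

\section{Introduction}

Abhyankar and Moh \cite{am} proved that, in characteristic zero, the pole orders of the regular functions on a plane curve with only one place at infinity form a semigroup generated by a $\delta$-sequence. Conversely, each $\delta$-sequence yields such a curve. Galindo and Monserrat \cite{gm} build on this converse to construct valuations at infinity, weight functions and evaluation codes.

The simplest curves with only one place at infinity are the \emph{polynomial curves} $t\mapsto(x(t),y(t))$. Their semigroup is the set of degrees of the elements of $\C[x(t),y(t)]$. Abhyankar raised the problem of deciding which $\delta$-sequences, and which semigroups, occur for them (see \cite{ss,fsy}).

Not all of them do. Sathaye and Stenerson \cite{ss} excluded the sequence $\{22,6,17\}$. Fujimoto, Suzuki and Yokoyama \cite{fsy} excluded a semigroup by a Gr\"obner basis computation. Algorithms and related results can be found in \cite{ag,xu}. Borodzik and \.Zo\l\k{a}dek \cite{bz} compare the codimensions of the singularities of a polynomial curve with the number of available parameters, and this comparison suggests a criterion. To our knowledge, no necessary condition matching a sufficient one had been proved.

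In this paper we give one. Write $m=\delta_0>n=\delta_1$ for the degrees of the parametrization. The \emph{slope} $s(\Delta)$ of Definition \ref{slope} is obtained from finitely many averages of the Puiseux exponents of $\Delta$. Our main result, Theorem \ref{main}, states that
\[
s(\Delta)>\tfrac12\,n(n-2)\ \Longrightarrow\ \Delta\text{ is polynomial}\ \Longrightarrow\ s(\Delta)\ge-\tfrac12\,n(n-2).
\]
For fixed $n$, the slope ranges over an interval whose length grows linearly with $m$, while the undecided strip stays bounded. So the theorem decides all but a proportion $O(1/M)$ of the sequences with $m\le M$ (Corollary \ref{density}).

We do not settle the strip itself, and it can contain most sequences when $m$ is small compared with $n^2$. Theorem \ref{exact} and Proposition \ref{zan} give two sufficient conditions with no error term, which also apply there.

When $n$ is a prime power, our criterion agrees with the parameter count up to a bounded error. For other values of $n$ it need not. For instance, there are polynomial curves of degrees $12$ and $m$ that satisfy about $13m/12$ conditions at infinity, although they have only $m+14$ coefficients (Example \ref{twelve}).

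The proof fixes $x$, which makes the problem linear in $y$, and then combines three ideas from elsewhere. The first is the estimate of a Wronskian through Fuchs' relation. It is familiar from Diophantine approximation over function fields \cite{cc}, and a related zero estimate is applied to polynomial moments in \cite{bb}. The second is a residue duality, akin to Mahler's duality for Hermite--Pad\'e approximants \cite{ma}. In our setting an obstruction to the existence of $y$ integrates to another polynomial, so a single inequality proves both implications. The third is the description by Pakovich and Muzychuk \cite{pm} of the monodromy representation of a polynomial.

Section \ref{dos} translates $\delta$-sequences into conditions on Puiseux expansions. Section \ref{tres} recalls what we need about monodromy and defines the slope. Section \ref{cuatro} proves the main results. Section \ref{cinco} computes the slope in several cases and treats semigroups.

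\section{Polynomial curves and their expansions at infinity}\label{dos}

This section collects known facts. The ground field is $\C$, and we order $\delta$-sequences as in \cite{gm}.

\begin{de}
For positive integers $\Delta=\{\delta_i\}_{i=0}^g$, put $d_i=\gcd(\delta_0,\dots,\delta_{i-1})$ and $n_i=d_i/d_{i+1}$. We call $\Delta$ a \emph{$\delta$-sequence} if
\begin{enumerate}
\item $d_{g+1}=1$, and $n_i>1$ for $1\le i\le g$;
\item $n_i\delta_i$ lies in the semigroup $\langle\delta_0,\dots,\delta_{i-1}\rangle$ for $1\le i\le g$;
\item $\delta_0>\delta_1$, and $\delta_i<n_{i-1}\delta_{i-1}$ for $2\le i\le g$.
\end{enumerate}
\end{de}

Throughout, $g\ge1$, $m=\delta_0$ and $n=\delta_1\ge2$. The \emph{gaps} $\lambda_i$ and the \emph{exponents} $\mu_1>\dots>\mu_g$ of $\Delta$ are
\begin{equation}\label{exponents}
\lambda_i=n_{i-1}\delta_{i-1}-\delta_i,\qquad \mu_1=m,\qquad \mu_i=\mu_{i-1}-\lambda_i\qquad(2\le i\le g).
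\end{equation}
They satisfy $d_{i+1}=\gcd(n,\mu_1,\dots,\mu_i)$. Hence $n$ and the exponents determine $\Delta$. Exponents may be negative.

Let $x\in\C[t]$ be monic of degree $n$, and let $\tau=t+\cdots\in\C((t^{-1}))$ be its $n$th root. Every $y\in\C[t]$ has a unique expansion
\[
y=\sum_{k\le\deg y}c_k(y)\,\tau^k,
\]
and each $c_k$ is a linear form on $\C[t]$. The degree of a nonzero series is its largest exponent, and it is the same in $t$ as in $\tau$.

The conjugates of $y$ over $\C(x)$ are obtained by multiplying $\tau$ by $n$th roots of unity. Thus $\C(x,y)=\C(t)$ exactly when $n$ and the integers $k$ with $c_k(y)\neq0$ have no common factor. Suppose that this holds and that $\deg y=m>n$. The \emph{characteristic exponents} of $(x,y)$ are $\mu_1=m$ and
\[
\mu_i=\max\{k\mid c_k(y)\ne0,\ \gcd(n,\mu_1,\dots,\mu_{i-1})\nmid k\},
\]
defined until the greatest common divisor reaches $1$.

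\begin{theo}[Abhyankar--Moh \cite{am,ab}]\label{amt}
The characteristic exponents of $(x,y)$ are the exponents of a $\delta$-sequence with $\delta_0=m$ and $\delta_1=n$. This sequence generates the semigroup of degrees of the nonzero elements of $\C[x,y]\subset\C[t]$.
\end{theo}

We have expanded with respect to the coordinate of smaller degree. By the inversion formula \cite{inv}, the other coordinate gives the same $\delta_2,\dots,\delta_g$.

\begin{de}
In the situation of Theorem \ref{amt}, we say that $(x,y)$ \emph{realizes} that $\delta$-sequence. A $\delta$-sequence is \emph{polynomial} if some pair realizes it.
\end{de}

\begin{de}
Fix $\Delta$. For $k\in\Z$, set $\mu(k)=\mu_i$, where $i\geq 1$ is the least index such that $d_{i+1}$ divides $k$. The integer $k$ is \emph{forbidden} if $k>\mu(k)$.
\end{de}

The number $\mu(k)$ depends only on $\gcd(k,n)$, so $\mu$ is also a function on $\Z/n\Z$. We have $\mu(\mu_i)=\mu_i$. Every $k>m$ is forbidden, while $0$ and the integers $k\le\mu_g$ are not. The definition of the characteristic exponents can now be restated as follows.

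\begin{lem}\label{linear}
The pair $(x,y)$ realizes $\Delta$ if and only if $c_k(y)=0$ for every forbidden $k$ and $c_{\mu_i}(y)\ne0$ for $1\le i\le g$.
\end{lem}

The forbidden integers in $(\mu_i,\mu_{i-1}]$ are those not divisible by $d_i$. So the number of conditions imposed on a polynomial of degree $m$ is
\[
\nu(\Delta)=\sum_{i=2}^g\bigl(\lambda_i-\lceil\lambda_i/d_i\rceil\bigr).
\]

\section{Right factors and monodromy}\label{tres}

\begin{de}
For a polynomial $x$ of degree $n$, let $D(x)$ be the set of degrees of the polynomials $u$ such that $x\in\C[u]$. Let $\mathcal R_n$ be the finite family of all the sets $D(x)$ with $\deg x=n$. For $D\in\mathcal R_n$ and $k\in\Z$, put
\[
[k]_D=\{j\in\Z/n\Z\mid \text{$j$ and $k$ are divisible by the same elements of $D$}\}.
\]
\end{de}

Each $D(x)$ consists of divisors of $n$ and contains $1$ and $n$. The family $\mathcal R_n$ is governed by Ritt's theorems \cite{ri}, and it can be computed by elimination.

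\begin{de}\label{slope}
The \emph{slope of $\Delta$ with respect to $D$} and the \emph{slope of $\Delta$} are
\[
s_D(\Delta)=\min_{1\le i\le g}\ \frac{1}{\#[\mu_i]_D}\sum_{j\in[\mu_i]_D}\mu(j),
\qquad
s(\Delta)=\max_{D\in\mathcal R_n}s_D(\Delta).
\]
\end{de}

Fix a monic $x$ of degree $n$ and a primitive $n$th root of unity $\zeta$. Number the branches $t_l$, $l\in\Z/n\Z$, of the inverse of $x$ near infinity so that $t_l$ comes from $t_0$ by replacing $\tau$ with $\zeta^l\tau$. The monodromy group $G$ of $x$ permutes the branches and contains the cycle $l\mapsto l+1$. It acts on $\C^n$ by permuting the standard basis $\{\mathbf e_l\}$. The vectors
\[
\mathbf v_j=\sum_l\zeta^{-jl}\mathbf e_l\qquad(j\in\Z/n\Z)
\]
are eigenvectors of that cycle, with distinct eigenvalues.

For $d\mid n$, let $V_d\subset\Q^n$ be the space of vectors fixed by $l\mapsto l+n/d$. Then $V_d\otimes\C$ is spanned by the $\mathbf v_j$ with $d\mid j$. The space $V_d$ is $G$-stable exactly when $G$ has blocks of size $d$. By \cite{ri}, this happens exactly when $d\in D(x)$. Since $V_d\cap V_{d'}=V_{\mathrm{lcm}(d,d')}$, the set $D(x)$ is closed under least common multiples.

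\begin{theo}[Pakovich--Muzychuk {\cite[Theorem 3.1]{pm}}]\label{pmt}
The irreducible $G$-stable subspaces of $\Q^n$ are the spaces $V_d\cap\bigcap_{d'}V_{d'}^\perp$. Here $d$ runs over $D(x)$, and $d'$ runs over the proper multiples of $d$ in $D(x)$.
\end{theo}

The complexification of the space attached to $d$ is spanned by the $\mathbf v_j$ with $j\in[d]_{D(x)}$. It may be reducible over $\C$. Every $G$-stable subspace of $\C^n$ is spanned by some of the $\mathbf v_j$. So $\Z/n\Z$ is partitioned into sets $B$ such that the spaces $L_B=\bigoplus_{j\in B}\C\mathbf v_j$ are the irreducible subspaces of $\C^n$. We call these sets the \emph{constituents} of $x$. One of them is $\{0\}$.

\begin{lem}\label{average}
If $B$ is the constituent containing $k$, then $\mu$ has the same average on $B$ as on $[k]_{D(x)}$.
\end{lem}

\begin{proof}
The group $G$ acts by rational matrices. Hence the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\zeta)$ sends the constituent $B$ to a constituent $aB$, for each $a\in(\Z/n\Z)^*$. The sum of the spaces $L_{aB}$ is $G$-stable and defined over $\Q$. By Theorem \ref{pmt}, $[k]_{D(x)}$ is a disjoint union of sets of the form $aB$. Finally, $\mu(aj)=\mu(j)$.
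\end{proof}

\section{Polynomial $\delta$-sequences}\label{cuatro}

We keep a monic polynomial $x$ of degree $n$ fixed. For $y\in\C[t]$ and $j\in\Z/n\Z$, write
\[
y_j=\sum_{k\equiv j}c_k(y)\,\tau^k .
\]

\subsection{An inequality}

The components of a polynomial along a constituent cannot all have very negative degree.

\begin{prop}\label{fuchs}
Let $B\ne\{0\}$ be a constituent with $r$ elements, and let $y\in\C[t]$. If $y_j\neq0$ for some $j\in B$, then $y_j\neq0$ for all $j\in B$, and
\[
\frac1r\sum_{j\in B}\deg y_j\ \ge\ -\frac{n(r-1)}2\ \ge\ -\frac{n(n-2)}2 .
\]
\end{prop}

\begin{proof}
Regard $x$ as the independent variable. The linear map $\mathbf e_l\mapsto y(t_l)$, from $\C^n$ to germs of algebraic functions of $x$, commutes with monodromy and sends $\mathbf v_j$ to $ny_j$. It is nonzero on the irreducible space $L_B$, so it is injective there. Thus the $y_j$, $j\in B$, form a basis of a monodromy-stable space $L\cong L_B$ of algebraic functions. These functions are integral over $\C[x]$.

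Let $W\neq0$ be their Wronskian with respect to $x$. Monodromy multiplies $W$ by roots of unity, so some power of $W$ is a rational function of $x$. Therefore the orders of $W$ at the finite points add up to its degree in $x$ at infinity. Each differentiation lowers that degree by at least one, and so
\begin{equation}\label{global}
\sum_{b\in\C}\ord_bW\ \le\ \frac1n\sum_{j\in B}\deg y_j-\binom r2 .
\end{equation}

Fix $b\in\C$. Choose a basis of $L$ formed by eigenvectors of the local monodromy at $b$, with pairwise distinct orders $\rho_1,\dots,\rho_r$ in $x-b$. These orders are nonnegative rational numbers, and
\begin{equation}\label{local}
\ord_bW\ \ge\ \rho_1+\dots+\rho_r-\binom r2 .
\end{equation}
Let $\kappa_b(B)$ be the codimension in $L_B$ of the fixed space of the local monodromy. Then $r-\kappa_b(B)$ of the $\rho_i$ are distinct nonnegative integers. Hence
\begin{equation}\label{local2}
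\ord_bW\ \ge\ \binom{r-\kappa_b(B)}2-\binom r2\ \ge\ -(r-1)\,\kappa_b(B).
\end{equation}

We claim that $\sum_b\kappa_b(B)=r$. The group $G$ is generated by one local monodromy for each finite critical value of $x$. It fixes no nonzero vector of $L_{B'}$ when $B'\ne\{0\}$. So $\sum_b\kappa_b(B')\ge\#B'$ for every such constituent $B'$. Add up these inequalities. The right-hand sides give $n-1$, and the left-hand sides give
\[
\sum_b\bigl(n-\#x^{-1}(b)\bigr)=\deg x'=n-1 .
\]
Thus all of them are equalities, which proves the claim.

Now \eqref{global} and \eqref{local2} give $\frac1n\sum_{j\in B}\deg y_j\ge\binom r2-r(r-1)=-\binom r2$. The last inequality of the statement holds because $r\le n-1$.
\end{proof}

\subsection{A duality}

If the conditions of Lemma \ref{linear} cannot be met, then some polynomial satisfies the opposite conditions.

\begin{prop}\label{dual}
Let $F$ be the set of forbidden integers, let
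\[
V=\{y\in\C[t]\mid c_k(y)=0\text{ for all }k\in F\},
\]
and fix $i$. If $c_{\mu_i}$ vanishes on $V$, then there is a polynomial $y^*\in\C[t]$ of the form
\[
y^*=\sum_{k\in F\cup\{\mu_i\}}b_k\,\tau^{-k},\qquad b_{\mu_i}\neq0 .
\]
\end{prop}

\begin{proof}
Work first in the space of polynomials of degree at most $m$. There $c_{\mu_i}$ vanishes on the common kernel of the finitely many forms $c_k$ with $k\in F$, $k\le m$. So on that space there is a relation $\sum a_kc_k=0$, where $k\in F\cup\{\mu_i\}$, $k\le m$, and $a_{\mu_i}=1$.

Every $k>m$ belongs to $F$. The form $c_k$ vanishes on polynomials of degree less than $k$, and $c_k(t^k)=1$. We can therefore choose $a_{m+1},a_{m+2},\dots$ successively so that
\begin{equation}\label{relation}
\sum_{k\in F\cup\{\mu_i\}}a_kc_k(y)=0\qquad\text{for all }y\in\C[t].
\end{equation}

The set $F\cup\{\mu_i\}$ is bounded below and does not contain $0$. Hence we may define
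\[
y^*=-\sum_{k\in F\cup\{\mu_i\}}\frac{a_k}k\,\tau^{-k}\ \in\ \C((\tau^{-1}))=\C((t^{-1})).
\]
The left-hand side of \eqref{relation} is the coefficient of $d\tau/\tau$ in $y\,dy^*$. Residues do not depend on the parameter, so it is also the coefficient of $dt/t$. Taking $y=1,t,t^2,\dots$ shows that $dy^*/dt$ contains no negative power of $t$. Thus $y^*\in\C[t]$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $\Delta$ be a $\delta$-sequence with $\delta_1=n\geq 2$, and let $x\in\C[t]$ be monic of degree $n$.
\begin{itemize}
\item[(a)] If $s_{D(x)}(\Delta)>n(n-2)/2$, then $(x,y)$ realizes $\Delta$ for some $y\in\C[t]$.
\item[(b)] If $(x,y)$ realizes $\Delta$ for some $y\in\C[t]$, then $s_{D(x)}(\Delta)\ge-n(n-2)/2$.
\end{itemize}
In particular, $\Delta$ is polynomial if $s(\Delta)>n(n-2)/2$, and it is not polynomial if $s(\Delta)<-n(n-2)/2$.
\end{theo}

\begin{proof}
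Put $D=D(x)$. Note that $n$ can divide $\mu_i$ only when $i=1$.

(b) Fix $i$. If $n\mid\mu_i$, the average of $\mu$ on $[\mu_i]_D=\{0\}$ is $m>0$. Otherwise, let $B$ be the constituent containing $\mu_i$. Since $c_{\mu_i}(y)\ne0$, Proposition \ref{fuchs} applies to $y$ and $B$. By Lemma \ref{linear}, $\deg y_j\le\mu(j)$ for all $j\in B$. So the average of $\mu$ on $B$ is at least $-n(n-2)/2$. By Lemma \ref{average}, the same holds on $[\mu_i]_D$.

(a) It suffices to show that no form $c_{\mu_i}$ vanishes on the space $V$ of Proposition \ref{dual}. Indeed, a general $y\in V$ then satisfies the conditions of Lemma \ref{linear}. If $n\mid\mu_i$, then $\mu_i=m$ and $x^{m/n}=\tau^m$ lies in $V$, so $c_{\mu_i}$ does not vanish on $V$.

Suppose that $n\nmid\mu_i$ and that $c_{\mu_i}$ vanishes on $V$. Let $y^*$ be given by Proposition \ref{dual}, and let $B$ be the constituent containing $-\mu_i$. Then Proposition \ref{fuchs} applies to $y^*$ and $B$. Every $k\in F\cup\{\mu_i\}$ satisfies $k\ge\mu(k)=\mu(-k)$. Therefore $\deg y_j^*\le-\mu(j)$ for all $j\in B$, and the average of $\mu$ on $B$ is at most $n(n-2)/2$. By Lemma \ref{average}, this is also its average on $[-\mu_i]_D=[\mu_i]_D$. That contradicts the hypothesis.
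\end{proof}

\noindent{\it Remark.} The proof of (a) uses only that the integers $\mu_i$ decrease, that $\mu_1>n$, and that the numbers $\gcd(n,\mu_1,\dots,\mu_i)$ strictly decrease to $1$. Any such integers satisfying the hypothesis of (a) are thus characteristic exponents of a polynomial curve. By Theorem \ref{amt}, they automatically define a $\delta$-sequence.

\begin{cor}\label{density}
Fix $n\ge2$ and a chain of divisors $d_2>\dots>d_{g+1}=1$ of $n$, each dividing the previous one. Consider the $\delta$-sequences with these invariants and $\delta_0\le M$. For large $M$ there are at least $cM^g$ of them, with $c>0$ independent of $M$. Theorem \ref{main} decides whether they are polynomial for all but $O(M^{g-1})$ of them.
\end{cor}

\begin{proof}
Take any integers $M\geq\mu_1>\dots>\mu_g>n$ with $\mu_i\equiv d_{i+1}\pmod n$. They are the characteristic exponents of $(t^n,\sum_it^{\mu_i})$. This gives the lower bound.

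For the second assertion, \eqref{exponents} gives $\delta_id_i=\delta_{i-1}d_{i-1}-\lambda_id_i$ for $i\geq2$, and $\delta_1d_1=nm$. Hence $\sum_i\lambda_i<nm$, and $|\mu_i|\le nM$ for all $i$. The slope is the value at $(\mu_1,\dots,\mu_g)$ of one of finitely many linear forms. Each of these is nonzero, since its coefficients add up to $1$. Such a form has absolute value at most $n(n-2)/2$ at only $O(M^{g-1})$ integer points of $[-nM,nM]^g$.
\end{proof}

\subsection{Two conditions with no error term}

Modulo $\C[x]$, the polynomials of degree at most $m$ form a space of dimension $m-\lfloor m/n\rfloor$. For a suitable $x$, comparing this number with $\nu(\Delta)$ gives the exact answer.

\begin{theo}\label{exact}
Let $n\ge3$ and $x=t^n-t^{n-1}$. There is a polynomial $y$ such that $(x,y)$ realizes $\Delta$ if and only if
\[
\nu(\Delta)<m-\lfloor m/n\rfloor .
\]
In that case, $y$ can be chosen in $\Q[t]$.
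\end{theo}

\begin{proof}
The polynomial $x$ has two finite critical values. The local monodromy is an $(n-1)$-cycle at $0$ and a transposition at the other one, which we call $b$. So $G$ is doubly transitive, and the nonzero classes modulo $n$ form a single constituent, with $r=n-1$.

We sharpen the proof of Proposition \ref{fuchs}. At $0$, the fractional parts of the $\rho_i$ are $0,1/r,\dots,(r-1)/r$. At $b$, one of the $\rho_i$ is at least $1/2$, and the others are distinct nonnegative integers. By \eqref{local},
\[
\ord_0W\ge\frac{n-2}2-\binom r2,\qquad \ord_bW\ge\frac52-n,
\]
and the other orders are nonnegative. So \eqref{global} gives
\begin{equation}\label{sharp}
\sum_{j\ne0}\deg y_j\ \ge\ \frac{n(3-n)}2
\end{equation}
for every polynomial $y$ that has a nonzero component $y_j$ with $j\neq0$.

For $j\neq0$, let $e_j$ be the largest integer in the class $j$ that is not forbidden. Then $\lfloor e_j/n\rfloor+1$ is the number of integers of that class in $(0,m]$, minus the number of forbidden integers $k\le m$ of that class. Adding over $j$, we obtain
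\[
\frac1n\sum_{j\ne0}e_j+\frac{n-1}2=m-\lfloor m/n\rfloor-\nu(\Delta).
\]
Hence the inequality of the statement is equivalent to $\sum_je_j\ge n(3-n)/2$. If $(x,y)$ realizes $\Delta$, this follows from \eqref{sharp}, because $\deg y_j\le e_j$.

Conversely, assume that $\sum_je_j\ge n(3-n)/2$. As in Theorem \ref{main}, we must exclude that $c_{\mu_i}$ vanishes on $V$ for some $\mu_i$ not divisible by $n$. If it did, the polynomial $y^*$ would satisfy $\deg y^*_{-j}\le-e_j$ for $j\equiv\mu_i$, and $\deg y^*_{-j}\le-e_j-n$ for the other $j\neq0$. Then
\[
\sum_{j\ne0}\deg y^*_j\ \le\ \frac{n(n-3)}2-n(n-2)=\frac{n(1-n)}2,
\]
which contradicts \eqref{sharp}. Finally, all the forms $c_k$ are defined over $\Q$, so $y$ can be taken in $\Q[t]$.
\end{proof}

The next condition is stronger than Theorem \ref{exact} when $d_g$ is large. It follows from Zannier's theorem \cite{za} that Davenport's bound is attained. Namely, for coprime $a,b\ge2$ and any $d\ge1$, there are monic $X,Y\in\C[t]$ of degrees $da$ and $db$ such that $\deg(Y^a-X^b)=d(ab-a-b)+1$.

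\begin{prop}\label{zan}
If $n\nmid m$ and $\mu_g>-n$, then $\Delta$ is polynomial.
\end{prop}

\begin{proof}
Take $X$ and $Y$ as above, with $d=d_2$, $a=n/d$ and $b=m/d$. For $\tau=X^{1/n}$ we get $Y=\tau^m+c\tau^{1-n}+\cdots$ with $c\ne0$. Hence $nXY'-mX'Y$ is a nonzero constant, and $X'$ and $Y'$ are coprime.

Consider the map $(x,y)\mapsto(c_{m-1},\dots,c_{1-n})$ on pairs of monic polynomials of degrees $n$ and $m$. At $(X,Y)$, a tangent vector $(\xi,\eta)$, with $\deg\xi<n$ and $\deg\eta<m$, changes the expansion by $(\eta X'-\xi Y')/X'$. By coprimality, the numerator runs over all polynomials of degree at most $m+n-2$. So the quotient takes every degree from $1-n$ to $m-1$, and the map is a submersion at $(X,Y)$.

Its image therefore contains a neighborhood of $(0,\dots,0,c)$. Since $\mu_g\geq1-n$, that neighborhood contains a point satisfying the conditions of Lemma \ref{linear}.
\end{proof}

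\section{Slopes and semigroups}\label{cinco}

\subsection{Examples}

For prime powers, the slope is given by a single formula.

\begin{prop}
If $n$ is a power of a prime $p$, then
\[
s(\Delta)=m-\frac n{n-1}\sum_{i=2}^g\Bigl(1-\frac1{d_i}\Bigr)\lambda_i .
\]
\end{prop}

\begin{proof}
We have $\mu(j)=m-\sum\lambda_i$, where the sum runs over the $i\geq2$ with $d_i\nmid j$. So the right-hand side is the average of $\mu$ on the nonzero classes. This is $s_D(\Delta)$ for $D=\{1,n\}=D(t^n-t^{n-1})$.

Now take any $D\in\mathcal R_n$, and let $d$ be its least element greater than $1$. Since $p\nmid\mu_g$, the set $[\mu_g]_D$ consists of the classes not divisible by $d$. The function $\mu(j)$ does not decrease as $\gcd(j,n)$ grows. Hence its average on $[\mu_g]_D$ is at most its average on all the nonzero classes.
\end{proof}

In this case $(1-1/n)s(\Delta)$ differs from $m-\lfloor m/n\rfloor-\nu(\Delta)$ by at most $g$. So the parameter count is correct up to an error depending only on $n$. This already fails for $n=6$.

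\begin{example}\label{six}
Let $\Delta=\{m,6,\delta\}$ with $6\nmid m$. The family $\mathcal R_6$ consists of $\{1,6\}$, $\{1,2,6\}$, $\{1,3,6\}$ and $\{1,2,3,6\}$. These sets come from $t^6-t^5$, $t^6+t^2$, $(t^3+t^2)^2$ and $t^6$, respectively. Table \ref{tabla} gives the slope. The sequence is polynomial if $s(\Delta)>12$, and it is not if $s(\Delta)<-12$.

\begin{table}[ht]
\caption{The slope of $\{m,6,\delta\}$}\label{tabla}
\begin{tabular}{ccccc}
\hline
$d_2$ & $\mu_2$ & Case & Best $D$ & $s(\Delta)$\\
\hline
$2$ & $\delta-2m$ & $3\mid\mu_2$ & $\{1,6\}$ & $(3\delta-4m)/5$\\
$2$ & $\delta-2m$ & $3\nmid\mu_2$ & $\{1,3,6\}$ & $(\delta-m)/2$\\
$3$ & $\delta-m$ & $2\mid\mu_2$ & $\{1,6\}$ & $(4\delta-3m)/5$\\
$3$ & $\delta-m$ & $2\nmid\mu_2$ & $\{1,2,6\}$ & $(2\delta-m)/3$\\
\hline
\end{tabular}
\end{table}

Thus, for $d_2=3$, the threshold for $\delta$ is $3m/4+O(1)$ when $\delta$ is odd and $m/2+O(1)$ when $\delta$ is even.
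\end{example}

\begin{example}\label{twelve}
Let $x=t^3(t^3-1)^3=(t^4-t)^3$. Its roots are not symmetric about a point, and no $x-c$ is a square. Hence $D=D(x)=\{1,3,4,12\}$.

Take a large $m\equiv6\pmod{12}$ and $\mu_2=64$. Let $\mu_3$ be the least integer greater than $90-m/2$ with $\mu_3\equiv3\pmod{12}$. Then $d_2=6$, $d_3=2$, $[\mu_1]_D=[\mu_3]_D=\{3,6,9\}$ and $[\mu_2]_D=\{4,8\}$. Therefore
\[
s_D=\min\{(m+2\mu_3)/3,\ 64\}>60 .
\]
By Theorem \ref{main} and the remark after it, $\Delta=\{m,\,12,\,m+64,\,3m+128+\mu_3\}$ is a polynomial $\delta$-sequence. However, $\nu(\Delta)=13m/12+O(1)$, while the pair $(x,y)$ has only $m+14$ coefficients.
\end{example}

\subsection{Semigroups}

Different $\delta$-sequences can generate the same semigroup, so excluding a semigroup takes one more step.

\begin{cor}
Let $b$ be a prime, and let $\delta$ be an integer prime to $6b$ with $b<\delta<9b/4-15$. Then $S=\langle6,3b,\delta\rangle$ is the semigroup at infinity of a plane curve with only one place at infinity, but of no polynomial plane curve.
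\end{cor}

\begin{proof}
The hypotheses force $b>12$ and $\delta\in\langle2,b\rangle$. So $\Delta=\{3b,6,\delta\}$ is a $\delta$-sequence, and the first assertion follows from \cite[Section 2]{gm}. By the third row of Table \ref{tabla}, $s(\Delta)=(4\delta-9b)/5<-12$. Hence $\Delta$ is not polynomial.

Suppose that $S$ is the degree semigroup of an algebra $\C[x,y]\subset\C[t]$. Choose generators with $\deg x+\deg y$ minimal, so that neither degree divides the other. By Theorem \ref{amt}, their $\delta$-sequence $\{\delta_i\}_{i=0}^g$ generates $S$. It therefore contains the three minimal generators $6$, $3b$ and $\delta$.

All the terms except $\delta_g$ are divisible by $d_g>1$, and $\delta$ is prime to $6b$. So $\delta_g=\delta$ and $d_g=3$. If $g=2$, the sequence is $\Delta$, which we have excluded.

Let $g\ge3$. One of $6$ and $3b$ occurs among $\delta_0,\dots,\delta_{g-2}$. It is divisible by $d_{g-1}$, which is a proper multiple of $3$, so it equals $d_{g-1}$. Thus $d_{i+1}\in\langle\delta_0,\dots,\delta_i\rangle$ for $i=g-2$.

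Whenever this relation holds for some $i\geq1$, we get $\delta_i=d_{i+1}$, because the earlier terms are at least $d_i>d_{i+1}$. Then $d_i=n_i\delta_i\in\langle\delta_0,\dots,\delta_{i-1}\rangle$, so the relation also holds for $i-1$. Descending to $i=1$ gives $\delta_1=d_2$, which divides $\delta_0$. This contradicts the choice of generators.
\end{proof}

\end{document}
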